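\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times, enumitem, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rmd}{{\rm d}}
\newcommand{\ol}[1]{\overline{#1}}

\title[Time-Asymmetry by a Change of Variables]{Cascade Direction and Lagrangian Time-Asymmetry\\ by a Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Drivas' theorem that the energy defect of a weak Euler solution is measured by the difference between forward and backward pair dispersion at short times. The proof includes his formulae for the dissipation anomaly in $d\geq 3$ and for the anomalous input in $d=2$. The backward dispersion is the forward dispersion of the same pair, labelled by its final position, and relabelling preserves volume. One of the three powers of the time lag can therefore be moved onto the test function, after which only the velocities of the particles appear. No accelerations, Taylor expansions, bounds on time derivatives or commutator estimates are needed. The argument also shows that the time lag, the filter scale and the viscosity (or forcing scale) may tend to zero together at arbitrary rates.
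\end{abstract}

\maketitle

\section{Introduction}

Turbulence carries kinetic energy towards small scales in three dimensions and towards large scales in two \cite{O49,Kr67}. In idealized limits, either transfer can leave an anomalous term in the energy balance. For the direct cascade this is a dissipation $\ve$ which survives as the viscosity $\nu$ vanishes. For the inverse cascade it is an input $I$ which survives as the forcing wavenumber $k_f$ diverges.

Tracer particles can detect the direction of the transfer. Two tracers with initial relative velocity $\delta u$ and relative acceleration $\delta a$ change their separation in a time $\tau$ by a vector of squared length
\begin{equation}\label{taylor}
|\delta u|^2\tau^2+\delta u\cdot\delta a\ \tau^3+\cdots .
\end{equation}
According to the Ott-Mann-Gaw\c{e}dzki relation \cite{OM00,FGV01}, the mean of $\delta u\cdot \delta a$ in the inertial range of a $3d$ flow is $-2\ve$. Jucha, Xu, Pumir \& Bodenschatz \cite{J14} concluded that pairs at first separate faster into the past than into the future; see also \cite{FF13}. Drivas \cite{D19} turned this prediction into a theorem on individual weak solutions, local in space and time, and extended it to the inverse cascade. See \cite[Theorem 7.2]{D26} for a recent account and \cite{C22} for a related experiment. Our purpose is to give a simpler proof of that theorem.

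We work on $\T^d=(\R/2\pi\mathbb{Z})^d$ and abbreviate $L^q=L^q(\T^d\times(0,T))$, with norm $\|\cdot\|_q$. Fields are extended by zero to $t\notin(0,T)$. The action of a distribution on $\phi\in C_c^\infty(\T^d\times(0,T))$ is written $(\cdot,\phi)$; for the endpoints in time, see Remark \ref{endpoints}. Let $G,\psi$ be smooth non-negative kernels of unit mass supported in the unit ball. For $\ell,R\in(0,1)$, put $G_\ell=\ell^{-d}G(\cdot/\ell)$, $\psi_R=R^{-d}\psi(\cdot/R)$ and
\[
\ol{g}_\ell(x)=\int G_\ell(r)g(x+r)\,\rmd r,\qquad \langle g\rangle_R=\int \psi_R(r)g(r)\,\rmd r .
\]
Call a vector field $v$ \emph{regular} if it is divergence-free and belongs to $L^3(0,T;C^1(\T^d))$. In particular, $\ol{u}_\ell$ is regular whenever $u\in L^3$ is divergence-free. By the Cauchy-Lipschitz and Liouville theorems, a regular field has a unique flow
\[
X_{t,s}(x)=x+\int_t^s v(X_{t,s'}(x),s')\,\rmd s',
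\]
and each map $X_{t,s}$ preserves volume. With the separation $\delta X_{t,s}(r;x)=X_{t,s}(x+r)-X_{t,s}(x)$ computed in $\R^d$, the measure of time-asymmetry used in \cite{D19} is
\[
A_{\tau,R}[v](x,t):=\frac{\langle|\delta X_{t,t+\tau}(r;x)-r|^2\rangle_R-\langle|\delta X_{t,t-\tau}(r;x)-r|^2\rangle_R}{4\tau^3},\qquad \tau>0.
\]

\begin{thm}\label{theorem}
All the limits below exist in the sense of distributions. The anomalies $\Pi[u]$, $\ve[u]$ and $I[u]$ are those of the energy balances \eqref{Pi}, \eqref{eps} and \eqref{input}.
\begin{enumerate}[label=(\roman*)]
\item ($d\geq2$) If $u\in L^3$ is a weak Euler solution with force $f\in L^{3/2}$, then
\[
\lim_{R\to0}\lim_{\ell\to0}\lim_{\tau\to0}A_{\tau,R}[\ol{u}_\ell]=-\Pi[u].
\]
\item ($d\geq3$) If $u^\nu$ are weak (for instance, Leray) Navier-Stokes solutions whose forces $f^\nu$ are bounded in $L^{3/2}$, and $u^\nu\to u$ in $L^3$, then
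\[
\lim_{R\to0}\lim_{\ell\to0}\lim_{\tau\to0}\lim_{\nu\to0}A_{\tau,R}\big[\ol{(u^\nu)}_\ell\big]=-\ve[u].
\]
\item ($d=2$) If $u^{k_f}\in C([0,T];W^{1,3/2}(\T^2))$ are weak Euler solutions whose forces $f^{k_f}\in L^{3/2}$ tend to zero as distributions, and $u^{k_f}\to u$ in $L^3$, then
\[
\lim_{R\to0}\lim_{\ell\to0}\lim_{\tau\to0}\lim_{k_f\to\infty}A_{\tau,R}\big[\ol{(u^{k_f})}_\ell\big]=I[u].
\]
\end{enumerate}
In each case, the limits taken at fixed $R$ may be replaced by one joint limit, with no relation among the parameters.
\end{thm}

This contains Theorem 1 of \cite{D19}, where the forces are taken in $L^\infty_tL^2_x\subset L^{3/2}$, part (i) assumes also $u\in L^\infty_tL^2_x$, and part (iii) assumes a Sobolev exponent above $3/2$. Backward dispersion thus dominates where the flux $\Pi[u]$ is downscale, and forward dispersion where it is upscale. The assertion on joint limits is a by-product of our proof. It shows that $\tau$ need not be small compared with the turnover time at scale $\ell$, and that $\ell$ need not be large compared with the dissipation or forcing scale.

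The proof in \cite{D19} follows \eqref{taylor}. It first shows that $\ol{u}_\ell$ is Lipschitz in time and expands the trajectories to second order. It then establishes an Ott-Mann-Gaw\c{e}dzki relation in each of the three settings, by splitting the acceleration into pressure, force, viscous and subscale stress terms and estimating them in turn.

We use instead an identity which is exact for every $\tau$ and involves no equation of motion. Let $\Omega=\T^d\times\T^d\times\R$ be the space of points $(x,y,t)$, and write $\delta g=g(y,t)-g(x,t)$. For a regular field $v$, define the pair flow, the time average along it and its generator by
\begin{gather*}
S_s(x,y,t)=\big(X_{t,t+s}(x),X_{t,t+s}(y),t+s\big),\qquad M_\tau g=\frac1\tau\int_0^\tau g\circ S_s\,\rmd s,\\
L_v=\partial_t+v(x,t)\cdot\nabla_x+v(y,t)\cdot\nabla_y .
\end{gather*}
The operator $L_w$ makes sense for any vector field $w\in L^3$, and so does the distribution $K_R[w]$ given by
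\begin{equation}\label{K}
(K_R[w],\phi):=-\frac14\int_\Omega|\delta w|^2\,L_w\Phi,\qquad \Phi(x,y,t):=\phi(x,t)\,\psi_R(y-x).
\end{equation}

\begin{lemma}[Relabelling Identity]\label{lagr}
For every regular $v$ and every $\tau>0$,
\begin{equation}\label{exact}
(A_{\tau,R}[v],\phi)=-\frac14\int_\Omega|M_\tau\delta v|^2\ M_\tau(L_v\Phi).
\end{equation}
Consequently, if $v_n$ are regular, $v_n\to w$ in $L^3$ and $\tau_n\to0$, then $A_{\tau_n,R}[v_n]\to K_R[w]$ as distributions.
\end{lemma}

The dynamics are then needed only for the limiting, unfiltered, velocity.

\begin{lemma}[Two-Point Energy Balance]\label{eul}
If $u\in L^3$ is a weak Euler solution with pressure and force $p,f\in L^{3/2}$, then, with $\phi$ and $\nabla\phi$ evaluated at $(x,t)$ in the integral,
\begin{equation}\label{KHM}
2(K_R[u],\phi)=-(\Pi[u],\phi+\psi_R*\phi)+\int_\Omega\psi_R(y-x)\,\delta u\cdot\big(\delta p\,\nabla\phi+\phi\,\delta f\big).
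\end{equation}
\end{lemma}

That incompressibility relates forward and backward pair statistics is classical; see Lundgren \cite{L81} and Sawford, Yeung \& Borgas \cite{SYB05}. The link between the Lagrangian derivative of $|\delta u|^2$ and the third-order flux is also known \cite{FGV01,FF13}. Our contribution is the identity \eqref{exact} and its use in place of \eqref{taylor}. We claim no novelty for Lemma \ref{eul}. It is a local K\'arm\'an-Howarth-Monin relation, found for smooth flows in Hill \cite{H02}, and its limit $R\to0$ is a form of the theorem of Duchon \& Robert \cite{DR00}. We prove it in full, by doubling the variables as Fjordholm \& Wiedemann do \cite[Lemma 2.1]{FW18}.

Section \ref{sec:anom} recalls the three anomalies and checks that they agree up to sign, in \S\ref{sec:3d} for the inviscid limit and in \S\ref{sec:2d} for small-scale forcing. The theorem and the lemmas are proved in Section \ref{sec:proofs}. None of the cited papers is relied on in the proofs.

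\section{Energy Anomalies and the Direction of the Cascade}\label{sec:anom}

The material of this section comes from \cite{DR00} and \cite[\S2]{D19}; we include the short verifications. A weak solution is a distributional solution of
\begin{equation}\label{NS}
\partial_tu+\nabla\cdot(u\otimes u)+\nabla p=\nu\Delta u+f,\qquad\nabla\cdot u=0,
\end{equation}
with $\nu=0$ for Euler. As in \cite{D19}, forces are divergence-free.\footnote{A gradient part $\nabla q$ of a force is absorbed in the pressure. This preserves the hypotheses of Theorem \ref{theorem} and, since $u\cdot\nabla q=\nabla\cdot(qu)$, does not change the anomalous term in the energy balance of $u$.} The mean-zero pressure is then $p=p[u]:=(-\Delta)^{-1}\partial_i\partial_j(u_iu_j)$. By the Calder\'on-Zygmund theorem $(-\Delta)^{-1}\partial_i\partial_j$ is bounded on $L^{3/2}$, so $u\mapsto p[u]$ is continuous from $L^3$ to $L^{3/2}$. Hence the left side of \eqref{NS} and the expression
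\[
\E[u]:=\partial_t\big(\tfrac12|u|^2\big)+\nabla\cdot\big[\big(\tfrac12|u|^2+p[u]\big)u\big]
\]
are continuous maps from $L^3$ to distributions. The \emph{conservation anomaly} of a weak Euler solution is defined by the balance
\begin{equation}\label{Pi}
\E[u]=-\Pi[u]+u\cdot f .
\end{equation}
Equivalently, it is the limit of the flux $\Pi_\ell[u]=-\nabla\ol{u}_\ell:\sigma_\ell$, where $\sigma_\ell=\ol{(u\otimes u)}_\ell-\ol{u}_\ell\otimes\ol{u}_\ell$. Indeed, the mollified equation multiplied by $\ol{u}_\ell$ reads
\[
\partial_t\big(\tfrac12|\ol{u}_\ell|^2\big)+\nabla\cdot\big[\big(\tfrac12|\ol{u}_\ell|^2+\ol{p}_\ell\big)\ol{u}_\ell+\sigma_\ell\ol{u}_\ell\big]=-\Pi_\ell[u]+\ol{u}_\ell\cdot\ol{f}_\ell,
\]
and $\ol{u}_\ell\to u$ in $L^3$ while $(\ol{p}_\ell,\ol{f}_\ell,\sigma_\ell)\to(p,f,0)$ in $L^{3/2}$.

\subsection{Vanishing Viscosity and the Direct Cascade}\label{sec:3d}
In the setting of Theorem \ref{theorem} (ii), the local dissipation is the sink in the viscous energy balance,
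\[
\ve[u^\nu]:=u^\nu\cdot f^\nu+\nu\Delta\big(\tfrac12|u^\nu|^2\big)-\E[u^\nu].
\]
For a Leray solution it consists of $\nu|\nabla u^\nu|^2$ and the defect due to possible singularities. Every term of \eqref{NS} other than $f^\nu$ converges as a distribution when $\nu\to0$, hence so does $f^\nu$. Being bounded in $L^{3/2}$, it converges weakly there to some $f$. Thus $u$ is a weak Euler solution with force $f$, and $u^\nu\cdot f^\nu\to u\cdot f$ as distributions. It follows that the \emph{dissipation anomaly} $\ve[u]:=\lim_{\nu\to0}\ve[u^\nu]$ exists and satisfies
\begin{equation}\label{eps}
\E[u]=-\ve[u]+u\cdot f,\qquad\text{that is,}\qquad \ve[u]=\Pi[u].
\end{equation}

\subsection{Small-Scale Forcing and the Inverse Cascade}\label{sec:2d}
In the setting of Theorem \ref{theorem} (iii), passing to the limit in \eqref{NS} shows that $u$ is a weak Euler solution with no force. Each $u^{k_f}$ lies in $L^6$, because $W^{1,3/2}(\T^2)\subset L^6(\T^2)$. Its stress $\sigma_\ell$ therefore tends to zero in $L^3$, and
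\[
\|\Pi_\ell[u^{k_f}]\|_1\leq\|\nabla u^{k_f}\|_{3/2}\|\sigma_\ell\|_3\xrightarrow{\ell\to0}0 .
\]
So $\Pi[u^{k_f}]=0$, which means $u^{k_f}\cdot f^{k_f}=\E[u^{k_f}]$. By continuity of $\E$, the \emph{production anomaly} $I[u]:=\lim_{k_f\to\infty}u^{k_f}\cdot f^{k_f}$ exists and satisfies
\begin{equation}\label{input}
\E[u]=I[u],\qquad\text{that is,}\qquad I[u]=-\Pi[u].
\end{equation}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{theorem}]
Part (i) is the chain of limits
\[
A_{\tau,R}[\ol{u}_\ell]\ \xrightarrow{\tau\to0}\ K_R[\ol{u}_\ell]\ \xrightarrow{\ell\to0}\ K_R[u]\ \xrightarrow{R\to0}\ -\Pi[u].
\]
The first is Lemma \ref{lagr} with $v_n=w=\ol{u}_\ell$. The second holds because \eqref{K} is continuous in $w\in L^3$, by H\"older's inequality. The third follows from Lemma \ref{eul}: we have $\psi_R*\phi\to\phi$ as test functions, and the integral in \eqref{KHM} is bounded by
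\[
C_\phi\big(\|p\|_{3/2}+\|f\|_{3/2}\big)\sup_{|r|\leq R}\|u(\cdot+r)-u\|_3,
\]
which tends to zero by continuity of translations in $L^3$.

For parts (ii) and (iii), let $u^n$ denote $u^\nu$ or $u^{k_f}$ along any sequence $\nu\to0$ or $k_f\to\infty$. Fix $\ell$, and let $X^n$ and $X$ be the flows of $v_n=\ol{(u^n)}_\ell$ and $v=\ol{u}_\ell$. Since $\|v_n-v\|_{L^1_tL^\infty_x}\leq\|G_\ell\|_\infty\|u^n-u\|_1$, Gr\"onwall's inequality gives
\[
\sup_{x,t,s}|X^n_{t,s}(x)-X_{t,s}(x)|\leq\|v_n-v\|_{L^1_tL^\infty_x}\exp\big(\|\nabla v\|_{L^1_tL^\infty_x}\big)\to0 .
\]
The innermost limit is therefore $A_{\tau,R}[\ol{u}_\ell]$, uniformly in $(x,t)$. Now apply part (i) to the Euler solution $u$, and use \eqref{eps} or \eqref{input}.

Finally, let $\ell_n,\tau_n\to0$ be arbitrary, and put $u^n=u$ in case (i). Then $\ol{(u^n)}_{\ell_n}\to u$ in $L^3$, so by Lemma \ref{lagr} the joint limit at fixed $R$ is again $K_R[u]$.
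\end{proof}

\begin{proof}[Proof of Lemma \ref{lagr}]
The maps $S_s$ form a group, and they preserve Lebesgue measure on $\Omega$ because the maps $X_{t,t+s}$ preserve volume. For $h\in C^1_c(\Omega)$, the chain rule along the absolutely continuous trajectories gives
\begin{equation}\label{chain}
h\circ S_\tau-h=\tau M_\tau(L_vh).
\end{equation}
The change of separation of the pair which is at $x$ and $y=x+r$ at time $t$ is
\[
D_s(x,y,t):=\delta X_{t,t+s}(r;x)-r=\int_0^s\delta v\circ S_{s'}\,\rmd s',\qquad s\in\R .
\]
Thus $D_\tau=\tau M_\tau\delta v$. Running a pair back to its starting point undoes the change, so $D_{-\tau}\circ S_\tau=-D_\tau$. Changing variables by $S_\tau$ in the backward term, we obtain
\[
4\tau^3(A_{\tau,R}[v],\phi)=\int_\Omega|D_\tau|^2\,\Phi-\int_\Omega|D_{-\tau}|^2\,\Phi=\int_\Omega|D_\tau|^2\,\big(\Phi-\Phi\circ S_\tau\big).
\]
By \eqref{chain}, this is \eqref{exact}.

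For the second assertion, let $M^n$ be the average over time $\tau_n$ along the pair flow of $v_n$, and let $\|\cdot\|$ be the norm of $L^3(\Omega)$. Each time average is a contraction for this norm, being an average of isometries. So \eqref{chain} gives $\|h\circ S_s-h\|\leq s\|L_vh\|$ for $s>0$, and hence $\|M^nh-h\|\leq\tau_n\|L_{v_n}h\|$. If $g_n\to g$ in $L^3(\Omega)$, then for every $h\in C_c^1(\Omega)$
\[
\|M^ng_n-g\|\leq\|g_n-g\|+2\|g-h\|+\tau_n\|L_{v_n}h\| .
\]
Here $\|L_{v_n}h\|\leq C_h(1+\|v_n\|_3)$ is bounded in $n$, and $\|g-h\|$ can be made arbitrarily small. Therefore $M^ng_n\to g$. In particular, $M^n\delta v_n\to\delta w$ and $M^n(L_{v_n}\Phi)\to L_w\Phi$ in $L^3(\Omega)$, and \eqref{exact} converges to \eqref{K} by H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{eul}]
We compute with distributions on $\T^d\times\T^d\times(0,T)$. Unprimed quantities depend on $(x,t)$ and primed ones on $(y,t)$. For $g$ of class $L^{3/2}$, put
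\[
\cL g=\partial_tg+\nabla_x\cdot(gu)+\nabla_y\cdot(gu'),\qquad\text{so that}\qquad(\cL g,\Phi)=-\int_\Omega g\,L_u\Phi .
\]
For any scalar $h\in L^{3/2}$, incompressibility gives
\begin{equation}\label{free}
\nabla_y\cdot(hu)=\nabla_y\cdot(hu')=0,\qquad\nabla_x\cdot(h'u)=\nabla_x\cdot(h'u')=0 .
\end{equation}
We claim that
\begin{align*}
\cL\big(\tfrac12|u|^2\big)&=-\Pi-\nabla_x\cdot(pu)+f\cdot u,\\
\cL\big(\tfrac12|u'|^2\big)&=-\Pi'-\nabla_y\cdot(p'u')+f'\cdot u',\\
\cL(u\cdot u')&=-\nabla_x\cdot(pu')-\nabla_y\cdot(p'u)+f\cdot u'+f'\cdot u .
\end{align*}
The first two are the definition \eqref{Pi}, combined with \eqref{free} for $h=\frac12|u|^2$. For the third, write the Euler equation as $\partial_tu+\nabla\cdot F=f$, with $F=u\otimes u+p\,{\rm Id}$. The claim becomes
\[
\partial_t(u\cdot u')+\nabla_x\cdot(Fu')+\nabla_y\cdot(F'u)=f\cdot u'+f'\cdot u .
\]
Space-time mollifications of $(u,F,f)$ solve the same linear equation $\partial_tu+\nabla\cdot F=f$, and for them this identity is the product rule. It passes to the limit because they converge in $L^3\times L^{3/2}\times L^{3/2}$.

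By \eqref{free} for $h=p$, the derivative in each of the four pressure terms may be replaced by $\nabla_x+\nabla_y$. Adding the first two identities and subtracting the third, we get
\[
\cL\big(\tfrac12|\delta u|^2\big)=-\Pi-\Pi'-(\nabla_x+\nabla_y)\cdot(\delta p\,\delta u)+\delta f\cdot\delta u .
\]
Testing against $\Phi$ gives \eqref{KHM}, since $\int\Phi\,\rmd y=\phi$, $\int\Phi\,\rmd x=\psi_R*\phi$ and $(\nabla_x+\nabla_y)\Phi=\psi_R(y-x)\nabla\phi$.
\end{proof}

The proof of Theorem \ref{theorem} is complete. The two remarks below relate it to the formulation in \cite{D19}.

\begin{rem}\label{OMG}
The Ott-Mann-Gaw\c{e}dzki relation for Euler solutions, \cite[Lemma 1 (i)]{D19}, is now a consequence. Let $v=\ol{u}_\ell$. The mollified equation shows that $a=\partial_tv+v\cdot\nabla v$ lies in $L^1(0,T;C(\T^d))$. Since $L_v|\delta v|^2=2\,\delta v\cdot\delta a$, integration by parts in \eqref{K} gives $K_R[v]=\frac12\langle\delta v\cdot\delta a\rangle_R$, where $y=x+r$. Hence
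\[
\lim_{R\to0}\lim_{\ell\to0}\,\langle\delta v\cdot\delta a\rangle_R=-2\Pi[u].
\]
Moreover, at each Lebesgue time $t$ of $a$ one has $X_{t,t\pm\tau}(x)=x\pm\tau v+\frac12\tau^2a+o(\tau^2)$ uniformly in $x$. So the limit $\tau\to0$ in Theorem \ref{theorem} may also be taken pointwise almost everywhere, and it has the same value $K_R[v]$.
\end{rem}

\begin{rem}\label{endpoints}
Theorem \ref{theorem} remains true for smooth $\phi$ on $\T^d\times[0,T]$ which merely vanish at $t=0$ and $t=T$. Indeed, Lemma \ref{lagr} holds for all $\phi\in C_c^\infty(\T^d\times\R)$. The other identities, in weak form, pair integrable functions with derivatives of $\phi$ of order at most one in time, so a cutoff in time can be removed by dominated convergence. Some such condition on $\phi$ is necessary in part (ii). The unforced shear flows $u^\nu=e^{-\nu k^2t}\sin(kx_2)\,e_1$, with integers $k=k(\nu)$ such that $\nu k^2\to\infty$, tend to zero in $L^3$, while $\nu|\nabla u^\nu|^2$ converges to a non-zero measure on $\{t=0\}$.
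\end{rem}

\end{document}
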